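\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\cl}{\mathcal}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title{Commutator width in the Grigorchuk and GGS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the commutator width is exactly $2$ for every Grigorchuk group $G_\omega$ with $\omega$ not eventually constant, and for every GGS group over an odd prime with non-constant defining vector. This includes all the Gupta--Sidki groups. More generally, a $d$-generated subgroup of finite index in one of these groups has commutator width between $2$ and $d$. The proofs use no machine computation.
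\end{abstract}
\maketitle

\section{Introduction}
A group $\Gamma$ has \emph{commutator width} $n$ if $n$ commutators suffice to write each element of the derived subgroup $\Gamma'$, and fewer do not. This article determines the commutator width throughout the two classical families of branched groups, which are recalled in~\S\ref{ss:bg}.

\begin{thma}\label{A}
Let $G$ be a Grigorchuk group $G_\omega$ whose defining sequence $\omega$ is not eventually constant, or a GGS group over an odd prime whose defining vector is not constant. Then $G$ has commutator width $2$.
\end{thma}

Lysenok, Miasnikov and Ushakov~\cite{LMU} showed that the first Grigorchuk group has finite commutator width. Bartholdi, Groth and Lysenok~\cite{BGL} then obtained the value $2$ for that group and for its branching subgroup $K$, with both inequalities checked by computer. Groth~\cite{Groth} also proved the upper bound $2$ for the Gupta--Sidki group. Theorem~\ref{A} covers a continuum of groups, torsion or not, of which only countably many can be generated by finite automata. As far as we know, its lower bound is new for every group in the statement other than the first Grigorchuk group.

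We deduce Theorem~\ref{A} from a statement about subgroups.

\begin{thma}\label{B}
Let $G$ be as in Theorem~\ref{A}, and let $H\le G$ have finite index.
\begin{enumerate}
\item Some element of $H'$ is not a commutator, even in $G$.
\item If $H$ is generated by $d$ elements, its commutator width is at most $d$.
\item If $H$ is generated by three elements, two of which commute, its commutator width is $2$.
\end{enumerate}
\end{thma}

The subgroup $K$ is generated by three elements two of which commute, see~\cite[\S4]{BGL}. So Theorem~\ref{B} contains the whole of~\cite[Theorem~A]{BGL}, with a proof by hand.

\subsection{Commutator width}
A $d$-generated nilpotent group has commutator width at most $d$, by a classical argument of successive approximation; see~\cite{Segal}. The same bound follows for pro-$p$ groups, but it usually fails for their dense subgroups, as free groups show. Theorem~\ref{B} says that in our groups it survives. Some dependence on $H$ is necessary: the finite-index subgroups of the first Grigorchuk group have finite but unbounded commutator width~\cite[Theorem~B]{BGL}. We do not determine the exact value for every $H$.

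\subsection{Branched groups}\label{ss:bg}
Let $p$ be a prime and $X=\F_p$. Our groups act on the right on the rooted tree of words over $X$; see~\cite{BGS} for background. The automorphism $a$ adds $1$ to the first letter of a word. The automorphism $\pair{g_0,\dots,g_{p-1}}$ fixes the first letter $i$ and applies $g_i$ to the rest.

Let $p=2$ and $B=\F_2^2$, and let $\omega=(\omega_k)_{k\ge0}$ be a sequence of non-zero linear forms on $B$. Define automorphisms
\[u_{(k)}=\pair{u_{(k+1)},a^{\omega_k(u)}}\qquad(u\in B,\ k\ge0),\]
and put $G_k=\langle a,u_{(k)}:u\in B\rangle$. We drop the subscript $(k)$, and write $d_k$ for the non-zero element of $\ker\omega_k$. The \emph{Grigorchuk group}~\cite{Gri} is $G_\omega=G_0$. The first Grigorchuk group arises when $\omega$ runs periodically through the three forms.

Now let $p$ be odd, let $(e_1,\dots,e_{p-1})\in\F_p^{p-1}$ be non-zero, and put $e_0=0$. The \emph{GGS group} with this defining vector is $G=\langle a,b\rangle$, where
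\[b=\pair{b,a^{e_1},\dots,a^{e_{p-1}}}.\]
The Gupta--Sidki groups~\cite{GS} belong to this family. The vector is \emph{symmetric} if $e_i=e_{-i}$ for all $i$. To treat both families together, we put $G_k=G$ for all $k$ and identify $B=\F_p$ with $\langle b\rangle$.

The hypotheses of Theorem~\ref{A} exclude only groups that are not branched. For eventually constant $\omega$ the group $G_\omega$ is virtually abelian; for constant $\omega$ it is dihedral, of commutator width $1$. For the constant vector see~\cite{FGU}. From now on $G=G_0$ is as in Theorem~\ref{A}.

\subsection{Sketch of proofs}
As in~\cite{LMU,BGL}, we pass from a quadratic equation to the equation satisfied by the states of its variables. The latter has larger genus, and is constrained modulo a branching subgroup. In~\cite{BGL} suitable constraints are found one level at a time, by a finite search. Here we find them for all levels at once, by solving the equation in a finite $p$-quotient with variables that \emph{generate} the quotient. On level $k$ the genus is then of order $p^k$, while the constants have bounded total length, and this makes the equation solvable.

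For the lower bound we construct elements that restrict the pairs of which they can be the commutator. We then use them as the states of a single element, in such a way that the restrictions are incompatible. For $G_\omega$ all the invariants involved factor through the germ groups, in which~\cite{BGL} located a non-commutator by means of a character table.

\section{Equations}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $\gamma_j$ for the terms of the lower central series. Let $R_n=[X_1,X_2]\cdots[X_{2n-1},X_{2n}]$, an element of the free group $F_{2n}$.

\subsection{Lifting solutions}
The first two statements are versions of the classical argument for nilpotent groups.

\begin{lem}\label{abelian}
Let $A$ be an abelian normal subgroup of $\Gamma$, and let $x_1,\dots,x_{2n},g_1,\dots,g_m$ generate $\Gamma$ modulo $A$. By multiplying the $x_i$ by elements of $A$ and conjugating the $g_j$ by elements of $A$, one can change $w=R_n(x_1,\dots,x_{2n})g_1\cdots g_m$ into any element of $w[A,\Gamma]$.
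\end{lem}
\begin{proof}
As $A$ is abelian, each $[A,s]=\{[s,c]:c\in A\}$ is a subgroup, and $[A,\langle S\rangle]=\prod_{s\in S}[A,s]$. Write $w=w_1\cdots w_r$, where $w_i$ is one of the commutators $[x,y]$ or one of the $g_j$, and let $\Delta_i$ be $\langle x,y\rangle$ or $\langle g_j\rangle$ accordingly. For $c\in A$ we have
\[g^c=g[g,c],\qquad [x,yc]=[x,y][x^y,c],\qquad [xc,y]=[x,y][(y^{-1})^{xy},c^y],\]
and $\langle x^y,y^{xy}\rangle=\langle x,y\rangle$. So $w_i$ can be multiplied on the right by any element of $[A,\Delta_i]$, and hence $w$ by any element of $[A,\Delta_i^{w_{i+1}\cdots w_r}]$. These changes do not affect the action on $A$, so they can be made in succession. Since $w_i\in\Delta_i$, descending induction shows that the groups $\Delta_i^{w_{i+1}\cdots w_r}$ generate the same subgroup as the $\Delta_i$.
\end{proof}

\begin{cor}\label{hensel}
Let $x_1,\dots,x_{2n}$ generate a nilpotent group $\Gamma$, and suppose $g\equiv R_n(x_1,\dots,x_{2n})$ modulo $\gamma_3(\Gamma)$. Then $g=R_n(y_1,\dots,y_{2n})$ for some $y_i$ that generate $\Gamma$.
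\end{cor}
\begin{proof}
Apply Lemma~\ref{abelian} to $A=\gamma_j/\gamma_{j+2}$ in $\Gamma/\gamma_{j+2}$, for $j=2,3,\dots$. The $x_i$ do not change modulo $\Gamma'$, so they continue to generate.
\end{proof}

\subsection{Constrained equations of large genus}
The next lemma is the reduction of constraints of~\cite[\S6.1]{LMU}, stated for an arbitrary $p$-group.

\begin{lem}\label{reduce}
Let $\chi$ be a homomorphism from $F_{2h}$ to a group of order $p^\ell$. There is an automorphism $\phi$ of $F_{2h}$ that fixes $R_h$ and satisfies $\chi(\phi(X_i))=1$ for all $i>2\ell$.
\end{lem}
\begin{proof}
If $\chi$ is non-trivial, map its image onto $\F_p$. This gives a non-zero linear form on $\F_p^{2h}$. The stabilizer of $R_h$ induces the full symplectic group on $\F_p^{2h}$, see~\cite[Chapter~6]{FM}, and that group is transitive on non-zero forms. So we may assume that the form vanishes on $X_3,\dots,X_{2h}$. These variables are then mapped into a proper subgroup, and we conclude by induction.
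\end{proof}

The following is in the spirit of the stabilization results in~\cite[\S6]{DT}.

\begin{pro}\label{genus}
Let $\Gamma$ be a group with a fixed finite generating set, let $K$ be a normal subgroup of index $p^\ell$, and let $C\in\mathbb N$. There is $h_0$ with the following property. Let
\begin{equation}\label{Pi}
\Pi=\langle X_1,\dots,X_{2h},Z_1,\dots,Z_m\mid R_hZ_1\cdots Z_m\rangle,\qquad h\ge h_0,
\end{equation}
and let $\chi\colon\Pi\to\Gamma/[K,\Gamma]$ be a homomorphism that is surjective modulo $K$. Let $g_j\in\Gamma$ be lifts of the $\chi(Z_j)$ that are conjugate to elements of total length at most $C$. Then there is a homomorphism $s\colon\Pi\to\Gamma$, congruent to $\chi$ modulo $K$, such that each $s(Z_j)$ is conjugate to $g_j$ under $K$.
\end{pro}
\begin{proof}
By Lemma~\ref{reduce} we may assume that $\chi(X_i)$ is trivial modulo $K$ for $i>2\ell$. Fix a transversal $T$ of $K$, and for $i\le2\ell$ let $x_i\in T$ represent $\chi(X_i)$. Conjugation by $K$ does not change $g_j$ modulo $[K,\Gamma]$, so we may assume that $g_j$ is a $T$-conjugate of an element of length at most $C$. At most $C$ of the $g_j$ are non-trivial. The tuple formed by the $x_i$ and the non-trivial $g_j$ therefore lies in a finite set that depends only on $\Gamma$, $K$, $T$ and $C$.

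This tuple generates $\Gamma$ modulo $K$. Moreover $w=R_\ell(x_1,\dots,x_{2\ell})g_1\cdots g_m$ lies in $[K,\Gamma]$, because a commutator modulo $[K,\Gamma]$ depends only on its entries modulo $K$. Apply Lemma~\ref{abelian} to $K/K'$ in $\Gamma/K'$. After multiplying the $x_i$ and conjugating the $g_j$ by elements of $K$, we have $w\in K'$. Then $R_\ell(x_1,\dots,x_{2\ell})^{-1}(g_1\cdots g_m)^{-1}$ is a product of commutators of elements of $K$. Choose $h_0$ so that $h_0-\ell$ commutators suffice for each of the finitely many tuples, and use their entries as the values of $X_{2\ell+1},\dots,X_{2h}$.
\end{proof}

\section{Self-similar groups}
We write $g@v$ for the \emph{state} of $g$ at a vertex $v$, so that $(gh)@v=(g@v)(h@v^g)$. An element of $G_k$ has the form $g=\pair{g_0,\dots,g_{p-1}}a^{\alpha(g)}$ with $g_i\in G_{k+1}$. The group $G_k$ is transitive on each level, and the states at $v\in X^l$ of the stabilizer of $v$ form all of $G_{k+l}$. For $N\le G_{k+l}$, we denote by $N^{X^l}$ the group of automorphisms that fix level $l$ and have all their states on that level in $N$.

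\subsection{Some homomorphisms}
There is a homomorphism $\beta\colon G_k\to B$ that kills $a$ and is the identity on $B$, so $(\alpha,\beta)$ is the abelianization map. For GGS groups this is~\cite[Theorem~2.1]{FZ}, which also shows that $G/\gamma_3(G)$ is the Heisenberg group of order $p^3$. For $G_\omega$, the sum of $\alpha$ over the states on level $j+1$ is a homomorphism that extends $\omega_{k+j}$ and kills $a$, and two different forms occur in this way. One checks on generators that
\begin{equation}\label{states}
\beta(g)=\sum_i\beta(g_i),\qquad
\alpha(g_i)=\begin{cases}\omega_k\beta(g_{i+1})&\text{if }p=2,\\ \sum_je_{i-j}\beta(g_j)&\text{if $p$ is odd.}\end{cases}
\end{equation}

Let $p=2$. For $g\in G_k'$ put $P(g)=\beta(g_0)=\beta(g_1)$. This is a conjugation-invariant homomorphism $G_k'\to B$ with $P([a,u])=u$. By bilinearity,
\begin{equation}\label{P}
P([x,y])=\alpha(x)\beta(y)+\alpha(y)\beta(x).
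\end{equation}
For a non-zero linear form $\lambda$ on $B$, define a homomorphism onto the dihedral group of order $8$ by
\[\rho_\lambda\colon G_k\to \F_2\wr\langle a\rangle=D_8,\qquad g\mapsto\pair{\lambda\beta(g_0),\lambda\beta(g_1)}a^{\alpha(g)}.\]
The element $\rho_\lambda(g)$ is a rotation if and only if $\alpha(g)=\lambda\beta(g)$. It has order $4$ if and only if both sides equal $1$. We shall also use, for $c\in B$, the identities
\begin{equation}\label{ac}
(ac)^2=\pair{c,c}\quad\text{if }\omega_k(c)=0,\qquad (ac)^2=\pair{ac,ca}\quad\text{if }\omega_k(c)=1.
\end{equation}

\subsection{Branch structure}
For $k\ge1$, let $K_k$ be the normal closure of $[a,d_{k-1}]$ in $G_k$ if $p=2$, and let $K_k=\gamma_3(G)$ if $p$ is odd. Put $L_k=[K_k,G_k]$. Lengths in $G_k$ are taken with respect to $\langle a\rangle\cup B$.

\begin{pro}\label{branch}
\begin{enumerate}
\item $G_k/K_k$ is a finite $p$-group, $K_{k+1}^X\le L_k$, and $K_1^X\le G$.
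\item There are a finitely generated group $\Gamma$, a normal subgroup $K$ of $p$-power index and, for infinitely many $k$, an epimorphism $\Gamma\to G_k$ with the following properties. It maps a fixed finite generating set onto $\langle a\rangle\cup B$, maps $K$ onto $K_k$, and induces an isomorphism $\Gamma/[K,\Gamma]\to G_k/L_k$.
\item Given $k$, for all large $l$ and all $v\in X^{l-k}$, the states at $v$ of $\Stab_{K_k}(v)$ form all of $G_l$.
\item Every non-trivial normal subgroup of $G$ contains $K_k^{X^k}$ for all large $k$.
\item For $g\in G$, the total length of the states of $g$ on level $k$ is bounded independently of $k$.
\end{enumerate}
If $p=2$ and $\omega_{k-1}\ne\omega_k$, then moreover $K_k=\{g\in G_k':\omega_{k-1}P(g)=0\}$.
\end{pro}
\begin{proof}
(1) and (2) for $p$ odd. By~\cite[Lemma~3.2]{FZ} we have $\gamma_3(G)^X=\gamma_3(\Stab_G(1))$. This lies in $\gamma_4(G)$, because $\Stab_G(1)=\langle b\rangle G'$ gives $\Stab_G(1)'\le\gamma_3(G)$. Take $\Gamma=G$ and $K=\gamma_3(G)$.

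(1) and (2) for $p=2$. Let $n\ge k$ be minimal with $\omega_n\ne\omega_{k-1}$. By~\eqref{ac}, $\langle a,d_n\rangle\le G_k$ is a finite $2$-group. Together with the central element $d_{k-1}$ it generates $G_k/K_k$. The group $K_k/L_k$ is generated by $[a,d_{k-1}]$, whose square lies in $L_k$ and on which $P$ does not vanish. So $L_k=K_k\cap\ker P$ has index $2$ in $K_k$.

Choose $c\in B\setminus\ker\omega_k$, taking $c=d_{k-1}$ if $\omega_{k-1}\neq\omega_k$. Then $[d_k,c^a]=\pair{[d_k,a],1}$. For $k\ge1$ this element lies in $K_k$, since one of $d_k,c$ equals $d_{k-1}$. Its conjugates generate $K_{k+1}^X$, on which $P$ vanishes. This proves (1).

Let $\Gamma=\langle a,c,d\mid a^2,c^2,d^2,[c,d],(ac)^4\rangle$, and let $K$ be the normal closure of $[a,d]$. Then $\Gamma/K=D_8\times C_2$, and $K/[K,\Gamma]$ has order at most $2$. When $\omega_{k-1}\ne\omega_k$, map $c\mapsto d_k$ and $d\mapsto d_{k-1}$. The homomorphism $(\rho_{\omega_{k-1}},\omega_k\beta)$ maps $G_k/K_k$ onto $D_8\times C_2$. So $|G_k/K_k|=16$ and $|G_k/L_k|=32$, which proves (2). The last assertion follows because $K_k$ has index $2$ in $G_k'$.

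(3) Call the group of states $U_l$. It is normal in $G_l$, is independent of $v$, and contains $K_l$. It suffices to find one $l$ for which $(\alpha,\beta)$ is onto on $U_l$.

Let $p$ be odd. Some state of $[a,b,a]$ has $\beta\ne0$. So the nilpotent group $G/U_{k+1}$ is cyclic, and $U_{k+1}\ge G'$. The states at $0$ of the elements $b(b^{a^j})^{-1}\in G'$, $j\ne0$, have $(\alpha,\beta)=(-e_{-j},1)$. These vectors span $\F_p^2$, as the defining vector is not constant.

Let $p=2$. If $P$ takes the value $u$ on $U_l\cap G_l'$, then $(\alpha,\beta)$ takes the value $(\omega_l(u),u)$ on $U_{l+1}$. By~\eqref{P}, $P$ then takes the value $u$ on $U_{l+1}\cap G'_{l+1}$, and it takes all values there if $\omega_l(u)=1$. Starting from $u=d_{k-1}$, we find that for all large $l$ the image of $U_l$ contains every $(\omega_{l-1}(u),u)$. Take such an $l$ with $\omega_{l-1}\ne\omega_l$, and $g\in U_l$ with image $(0,d_{l-1})$. By~\eqref{states}, $\alpha(g_0)+\omega_l\beta(g_0)=1$. So the image of $U_{l+1}$ is everything.

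(4) This is the usual double commutator argument. Let an element $g$ of the normal subgroup $N$ move $v\in X^j$. For $x,y\in K_j$ placed at $v$ we have $[x,y]=[[g,x],y]\in N$. By (3), $K_j'$ contains $L_l$ placed at a vertex of level $l-j$, for some $l$. By (1) and transitivity, $N\ge K_{l+1}^{X^{l+1}}$.

(5) A generator has at most $p$ non-trivial states on each level, and they are generators.
\end{proof}

\section{Products of commutators}
\begin{pro}\label{upper}
Let $H\le G$ have finite index, and let $n\ge2$. Suppose that $x_1,\dots,x_{2n}$ generate $H$ and that $g\equiv R_n(x_1,\dots,x_{2n})$ modulo $\gamma_3(H)$. Then $g$ is a product of $n$ commutators in $H$.
\end{pro}
\begin{proof}
Let $C$ bound the total length of the states of $g$ on each level. Take $\Gamma$ and $K$ from Proposition~\ref{branch}(2), and $h_0$ from Proposition~\ref{genus}. By Proposition~\ref{branch}(3,4) we can choose $k$ as in Proposition~\ref{branch}(2) so large that $H\ge K_k^{X^k}$, that the states at each $v\in X^k$ of $\Stab_H(v)$ form all of $G_k$, and that $p^k\ge h_0[G:H]$.

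The group $H/L_k^{X^k}$ is a finite $p$-group. By Corollary~\ref{hensel} there is a homomorphism $\xi\colon F=F_{2n}\to H$ that is surjective modulo $L_k^{X^k}$ and satisfies $\xi(R_n)\equiv g$ modulo $L_k^{X^k}$. Let $F$ act on $X^k$ through $\xi$. Its orbits are those of $H$, so each has at least $h_0$ points.

\emph{The equation on one orbit.} Fix an orbit $O$ and a point $v\in O$, with stabilizer $F_v$. Let $\ell_1,\dots,\ell_m$ be the lengths of the cycles of $g$ on $O$. View $F$ as the fundamental group of a surface of genus $n$ with boundary $R_n$. The covering surface that corresponds to $F_v$ gives it a presentation of the form~\eqref{Pi}, with $Z_j=f_jR_n^{-\ell_j}f_j^{-1}$ and with $v_j=v^{f_j}$ in the $j$th cycle. Its genus $h$ satisfies $2-2h-m=|O|(1-2n)$. Since $m\le|O|$, we have $h>(n-1)|O|\ge h_0$.

The homomorphism $\xi_v\colon F_v\to G_k$, $f\mapsto\xi(f)@v$, is surjective modulo $L_k$. Put
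\[g_j=(\xi(f_j)@v)\,(g^{-\ell_j}@v_j)\,(\xi(f_j)@v)^{-1},\]
so that $g_j\equiv\xi_v(Z_j)$ modulo $L_k$. The element $g^{\ell_j}@v_j$ is the product of the states of $g$ along a cycle. So the $g_j$ lift to elements of $\Gamma$ that are conjugate to elements of total length at most $C$. Apply Proposition~\ref{genus} and project to $G_k$. We obtain $s_v\colon F_v\to G_k$, congruent to $\xi_v$ modulo $K_k$, with $s_v(Z_j)$ conjugate to $g_j$ under $K_k$.

\emph{Assembling a solution.} For $u\in O$ choose $t_u\in F$ with $v^{t_u}=u$ and $t_v=1$, and put $\sigma_u=\xi(t_u)@v$. Then
\[\xi(f)@u=\sigma_u^{-1}\,\xi_v(t_uft_{u^f}^{-1})\,\sigma_{u^f}\qquad(f\in F).\]
Define $\xi'(f)$ to act on $X^k$ as $\xi(f)$ does, with states given by this formula with $s_v$ in place of $\xi_v$; do this on every orbit. Then $\xi'$ is a homomorphism. It is congruent to $\xi$ modulo $K_k^{X^k}$, so it takes its values in $H$.

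Put $g'=\xi'(R_n)$. Then $g'\equiv g$ modulo $K_k^{X^k}$. Since $\xi'(Z_j)@v=s_v(Z_j)$, the states $g'^{\,\ell_j}@v_j$ and $g^{\ell_j}@v_j$ are conjugate under $K_k$. Let $r_{v_j}\in K_k$ conjugate the first to the second, and continue along the cycle by
\[r_{u^g}=(g'@u)^{-1}\,r_u\,(g@u)\in K_k.\]
The choice of $r_{v_j}$ makes this consistent after a full turn. The element $r\in K_k^{X^k}\le H$ with states $r_u$ satisfies $g=g'^{\,r}$.
\end{proof}

\section{Not every element is a commutator}
The aim of this section is the following.

\begin{pro}\label{lower}
For every $k\ge1$, some element of $K_k$ is not a commutator in $G_k$.
\end{pro}

\subsection{Pairs}
Consider a pair $(x,y)$ in $G_k$ with commutator $g=[x,y]$. We abbreviate $(\alpha(x),\alpha(y))$ to $\alpha$ and $(\beta(x),\beta(y))$ to $\beta$, and regard these as linear maps on $\F_p^2$. The \emph{moves} $(x,y)\mapsto(yx,y)$ and $(x,y)\mapsto(x,xy)$ preserve $g$ and $\langle x,y\rangle$. They realize every change of basis in $\mathrm{SL}_2(\F_p)$.

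The pair is \emph{inactive} if $\alpha=0$. Its \emph{states} are then the pairs $(x_i,y_i)$, with commutators $g_i$. We denote their maps by $\alpha^i,\beta^i$, and those of their own states by $\alpha^{ij},\beta^{ij}$. These maps obey~\eqref{states}.

Otherwise the pair is \emph{active}, and we always use moves to arrange $\alpha=(1,0)$. Then
\begin{equation}\label{rec}
y_{i+1}=y_i^{x_i}\,g_{i+1}\qquad(i\in\F_p).
\end{equation}
We call $(x',y')=(x_0x_1\cdots x_{p-1},\,y_0)$ the \emph{derived pair}, and denote its maps by $\alpha',\beta'$. We write $\beta'=(u,t)$, so that $u=\beta(x)$ and $t=\beta(y_0)$. Put $\varepsilon=\omega_k$ if $p=2$, and $\varepsilon=\sum_ie_i$ if $p$ is odd.

\begin{lem}\label{derived}
The commutator of the derived pair is a product of conjugates of $g_1,\dots,g_{p-1},g_0$. If all $g_i$ lie in $G_{k+1}'$, then $\beta=(u,0)$ and $\alpha'=\varepsilon\beta'$.
\end{lem}
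\begin{proof}
Iterating~\eqref{rec} gives the first claim. Under the hypothesis, \eqref{rec} also gives $\beta(y_i)=t$ for all $i$. Now use~\eqref{states}.
\end{proof}

\begin{cor}\label{up}
If $h\in K_{k+1}$ is not a commutator in $G_{k+1}$, then $\pair{h,1,\dots,1}$ is not a commutator in $G_k$.
\end{cor}
\begin{proof}
Otherwise a state or the derived pair would have a conjugate of $h$ as its commutator.
\end{proof}

\subsection{The GGS groups}
We work in the local ring $\F_p[\tau]/(\tau^p-1)$, and put
\[E=\sum e_i\tau^i,\qquad N=\sum\tau^i=(\tau-1)^{p-1},\qquad \varphi(g)=\sum\beta(g_i)\tau^i.\]
The map $\varphi$ is a homomorphism from $\Stab_G(1)$ onto the additive group of this ring, and $\varphi(g^a)=\tau\varphi(g)$. It vanishes on the commutator of an inactive pair. By~\eqref{states}, $\sum\alpha(g_i)\tau^i=E\varphi(g)$.

If $\varepsilon=E(1)$ is non-zero, then $E$ is invertible; let $f$ be the constant coefficient of $E^{-1}$. For an inactive pair we obtain:
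\begin{equation}\label{one}
\text{if $\alpha^i=0$ for all $i\ne0$, then}\quad
\begin{cases}\alpha^0=0&\text{when }\varepsilon=0,\\ \beta^0=f\alpha^0&\text{when }\varepsilon\ne0.\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{lower} for $p$ odd]
\emph{Case 1: $\varepsilon=0$.} Put $h=[a,b,a]$, $s=\pair{h,1,\dots,1}$ and $g=\pair{h,s,\dots,s}$. All three lie in $\gamma_3(G)$, and $\varphi(h)=-(\tau-1)^2\ne0$, while $\varphi(s)=0$. If an active pair had commutator $s$ or $g$, its derived pair would be inactive by Lemma~\ref{derived}, yet would have a commutator with $\varphi\ne0$. So pairs with commutator $s$ or $g$ are inactive. A pair with commutator $g$ therefore has $\alpha^i=0$ for $i\ne0$. It has $\alpha^0\ne0$ because $\varphi(h)\ne0$. This contradicts~\eqref{one}.

\emph{Case 2: $\varepsilon\ne0$ and the vector is not symmetric.} Then $(G')^X=\Stab_G(1)'$ by~\cite[\S3]{FZ}, and this group lies in $\gamma_3(G)$. Put $h=[a,b]$, and define $s,g\in\gamma_3(G)$ as before. A commutator lies in $\gamma_3(G)$ if and only if the maps $\alpha,\beta$ of the pair are linearly dependent. Since $h\notin\gamma_3(G)$, Lemma~\ref{derived} again shows that pairs with commutator $s$ or $g$ are inactive. For a pair with commutator $g$, \eqref{one} now gives $h\in\gamma_3(G)$, which is false.

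\emph{Case 3: $\varepsilon\ne0$ and the vector is symmetric.} The Heisenberg quotient gives a function $z\colon G\to\F_p$ with $z(a)=z(b)=0$ and
\[z(gh)=z(g)+z(h)+\tfrac12\big(\alpha(g)\beta(h)-\beta(g)\alpha(h)\big).\]
Let $g,h\in\Stab_G(1)$, and let $\varphi_i,\psi_i$ be the coefficients of $\varphi(g),\varphi(h)$. Then
\[z(g_ih_i)-z(g_i)-z(h_i)=\tfrac12\sum\nolimits_je_{i-j}(\varphi_j\psi_i-\varphi_i\psi_j).\]
By symmetry the sum of these terms over $i$ vanishes. So $\sum_iz(g_i)$ is a homomorphism on $\Stab_G(1)$, and it is zero because it kills the generators $b^{a^j}$. Hence $\mu(g)=\sum_ii\,z(g_i)$ satisfies $\mu(g^a)=\mu(g)$ and
\[\mu(gh)=\mu(g)+\mu(h)+\tfrac12\Omega(\varphi(g),\varphi(h)),\qquad\text{where }\Omega(\varphi,\psi)=\sum_{i,j}(i-j)e_{i-j}\varphi_j\psi_i.\]
The form $\Omega$ is alternating. It is the dot product of $D\varphi$ and $\psi$, where $D=\sum ie_i\tau^i$. For an active pair with $\varphi(x)=\chi$ and $\varphi(y)=\psi$, it follows that
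\begin{equation}\label{mu}
\varphi([x,y])=(1-\tau)\psi,\qquad\mu([x,y])=-\Omega(\psi,\chi)-\tfrac12\Omega(\tau\psi,\psi).
\end{equation}

We have $D\ne0$ and $D(1)=0$, so $DN=0$. Also $D$ is not a multiple of $N$, as its constant coefficient is zero. So $D$ is a unit times $(\tau-1)^\nu$ with $1\le\nu\le p-2$. Choose $\psi_0$ with $D\psi_0=N$. Then $\psi_0(1)=0$, and $\varphi_0=(1-\tau)\psi_0$ satisfies $\varphi_0\ne0$ and $D\varphi_0=0$.

Choose $\kappa\in\F_p\setminus\{f,\varepsilon^{-1}\}$. Let $\cl C$ be the set of elements of $\Stab_G(1)$ with $\varphi\in\{\tau^j\varphi_0:j\in\F_p\}$ and $\mu=-\kappa$. It is invariant under conjugation because $D\varphi_0=0$. A pair with commutator in $\cl C$ is active, and in~\eqref{mu} we have $\psi\in\tau^j\psi_0+\F_pN$. Thus $D\psi=N$ and $\beta(y)=\psi(1)=0$, and \eqref{mu} gives $\mu([x,y])=-\beta(x)$. So \emph{every pair with commutator in $\cl C$ is active and has $\beta=\kappa\alpha$}. The same computation shows that $h=[b^\kappa a,y]$ lies in $\cl C$ when $y\in\Stab_G(1)$ has $\varphi(y)=\psi_0$. Such a $y$ lies in $G'$, so $h\in\gamma_3(G)$.

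Next choose $j$ with $e_j\ne0$, and put $s=[b,b^{a^j}]\in\gamma_3(G)$. All conjugates of $s$ have $\varphi=0$ and $\mu=je_j\ne0$. If $\varphi([x,y])=0$ in~\eqref{mu}, then $\psi\in\F_pN$ and $\mu([x,y])=0$. So pairs with commutator $s^{\pm1}$ are inactive.

Finally suppose that $g=\pair{h,s,s^{-1},\dots,s,s^{-1}}\in\gamma_3(G)$ is the commutator of a pair. If the pair is active, its derived pair has commutator in $\cl C$, and Lemma~\ref{derived} gives $\kappa\varepsilon=1$. If it is inactive, \eqref{one} gives $\kappa=f$. Both were excluded.
\end{proof}

\subsection{Invariants in the Grigorchuk groups}
From now on $p=2$. On $G_k$, for $k\ge1$, we write $\rho$ for $\rho_{\omega_{k-1}}$. The \emph{image} of a pair is $\rho(\langle x,y\rangle)\le D_8$, and the pair is \emph{Klein} if its image is a Klein four-group. Let $z$ generate the centre of $D_8$. Let $\theta$ be the automorphism of $D_8$ that exchanges the two reflections $\rho(a)$ and $\rho(c)$, where $c\in B\setminus\ker\omega_{k-1}$; it inverts the rotations. One checks on generators that $\rho(g_1)=\theta\rho(g_0)$ for all $g\in G_k$.

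We record the following facts about a pair in $G_k$, writing $\lambda=\omega_{k-1}$ and $\omega=\omega_k$.
\begin{itemize}
\item If the pair is inactive, then $\alpha^0=\omega\beta^1$, $\alpha^1=\omega\beta^0$ and $\beta=\beta^0+\beta^1$. The images of its two states correspond under $\theta$. Its own image is that of $(\lambda\beta^0,\lambda\beta^1)$ in $\F_2^2$. So it is Klein if and only if $\lambda\beta^0$ and $\lambda\beta^1$ are independent, and its image is central if and only if they are equal.
\item If the pair is active and $P([x,y])=0$, then $\beta=(u,0)$ and $\rho(y)=z^{\lambda(t)}$. The element $\rho(x)$ is a reflection if $\lambda(u)=0$, and has order $4$ otherwise. So the pair is Klein if and only if $\lambda(u)=0$ and $\lambda(t)=1$. Its derived pair has $\alpha'=\omega\beta'$, so the image of the derived pair consists of rotations.
\end{itemize}

If $g\in G_k'$ and $\omega P(g)=0$, then $\rho(g_0)=\rho(g_1)=z^{Q(g)}$ for some $Q(g)\in\F_2$. The map $Q$ is a conjugation-invariant homomorphism. If $P(g)=0$, then $g_0,g_1\in G_{k+1}'$ and $Q(g)=\omega P(g_0)=\omega P(g_1)$.

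\begin{lem}\label{Q}
For an active pair with $\omega P([x,y])=0$ we have $Q([x,y])=\omega(t)(1+\omega(u))$. If also $\omega(u)=0$, then $\rho(x')=1$.
\end{lem}
\begin{proof}
Put $r=\rho(y_0)$ and $s=\rho(x_0)$. By~\eqref{P} we have $\omega\beta(y)=0$. So by~\eqref{states}, $r$ is a rotation, of order $4$ exactly when $\omega(t)=1$, and $s$ is a rotation exactly when $\omega(u)=0$. By~\eqref{rec}, $z^Q=(r^s)^{-1}r^{-1}$. This is $r^{-2}$ if $s$ is a rotation, and $1$ otherwise. Finally $\rho(x')=s\,\theta(s)$.
\end{proof}

Let $I^l=G_k\cap(G_{k+l}')^{X^l}$; the index $k$ will be clear from the context. These normal subgroups decrease with $l$. The maps $P$ and $\rho$ are trivial on $I^1$, and $Q$ is trivial on $I^2$. A \emph{class} is a conjugation-invariant subset of $G_k'$ that is a union of cosets of some $I^l$. A \emph{pair for} a class is a pair whose commutator lies in it. The basic classes are
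\[[c]=\{P=c\}\quad(c\in B),\qquad\cl Z_k=\{P=d_k,\ Q=1\},\qquad\cl Z_k^\circ=\{P=d_k,\ Q=0\}.\]
By~\eqref{P} and Lemma~\ref{Q},
\begin{equation}\label{Z}
\text{a pair for $\cl Z_k$ is active and has $\omega_k\beta=0$.}
\end{equation}
We have $[a,d_k]\in\cl Z_k^\circ$. If $\omega_k(c)=1$, then $(ac)^4=\pair{[a,c],[c,a]}$ has $P=0$ and $Q=1$, so $[a,d_k](ac)^4\in\cl Z_k$.

For classes $\cl A,\cl B$ in $G_{k+1}$, let $(\cl A,\cl B)$ be the class of all $\pair{g_0,g_1}\in G_k$ with one state in $\cl A$ and the other in $\cl B$. It is contained in $[0]$, and
\[(\cl A,\cl B)(\cl C,\cl D)\subseteq(\cl A\cl C,\cl B\cl D)\cup(\cl A\cl D,\cl B\cl C).\]
In discussing a pair for $(\cl A,\cl B)$ we assume $g_0\in\cl A$, conjugating by $a$ if necessary. If the pair is active, its derived pair is a pair for $\cl A\cl B=\cl B\cl A$.

Suppose $\omega_k\ne\omega_{k+1}$. By Proposition~\ref{branch} and the formula for $(ac)^4$, the group $G_k$ contains every $\pair{g_0,g_1}$ with $g_i\in G_{k+1}'$ and $\omega_kP(g_0)=\omega_kP(g_1)$. This shows that the classes used in Lemmas~\ref{three} and~\ref{two} below are non-empty.

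\begin{lem}\label{rules}
Consider a pair in $G_k$ for $([c_0],[c_1])$, and write $\omega=\omega_k$. If the pair is active, then:
\begin{enumerate}
\item[(a)] if $\omega(c_0)=1$ and $c_0=c_1$, then $\beta=0$ and $\omega(t)=1$;
\item[(b)] if $\omega(c_0)=1$ and $c_0\ne c_1$, then $u=d_k$;
\item[(c)] if $c_0\ne c_1$, then its image has order $4$;
\item[(d)] if $c_0=c_1$ and the pair is Klein, then $\beta=0$;
\item[(e)] if $c_0=c_1=0$ and $\beta=0$, then the values of $P$ on the four second-level states of $[x,y]$ have sum $0$.
\end{enumerate}
If the pair is inactive, then:
\begin{enumerate}
\item[(f)] if $\omega(c_0)=1$, then after moves $\beta^0=(u_0,c_0)$ and $\beta^1=(c_1,u_1)$ with $u_i\in\{0,d_k\}$; moreover $u_i=0$ if $g_i\in\cl Z_{k+1}$;
\item[(g)] if $c_0=c_1=0$, an active state has $\beta^i=\alpha^iu_i$ with $u_i\in B$, and two active states have $\alpha^0=\alpha^1$. If $\omega\beta\ne0$, exactly one state is active, and it has $\alpha^i=\omega\beta$ and $u_i\in\{0,d_k\}$.
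\end{enumerate}
\end{lem}
\begin{proof}
Let the pair be active. Formula~\eqref{P} for the derived pair gives $c_0+c_1=\omega(u)t+\omega(t)u$, which is non-zero if and only if $u$ and $t$ are independent. Lemma~\ref{Q} gives $\omega(c_0)=\omega(t)(1+\omega(u))$. Statements (a)--(d) follow from these two identities and the description of the image.

In (e) we get $\omega(t)=0$, so the derived pair is inactive, and $\rho(x')=1$. Hence $\beta(x'_0)=\beta(x_1')$ is an element $s$ of $\{0,d_k\}$. The sum in question is $P([x_0',y_0'])+P([x_1',y_1'])$. By~\eqref{states} and~\eqref{P} it equals $\omega_{k+1}(s)t+\omega_{k+1}(t)s$, which vanishes because $s,t\in\{0,d_k\}$.

In (f), formula~\eqref{P} shows that $\omega(c_0)$ is the determinant of $\alpha^0$ and $\omega\beta^0=\alpha^1$. So we can arrange $\alpha^0=(1,0)$ and $\alpha^1=(0,1)$, and this gives the stated form. If $g_i\in\cl Z_{k+1}$, then $\omega_{k+1}\ne\omega_k$, and $\omega_{k+1}(u_i)=0$ by~\eqref{Z}.

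In (g), formula~\eqref{P} gives $\beta^i=\alpha^iu_i$ for an active state. Then $\alpha^{i+1}=\omega(u_i)\alpha^i$, while $\omega\beta=\alpha^0+\alpha^1$.
\end{proof}

\subsection{Forcing elements}
\begin{defi}[Forcing element]
An element $g\in G_k'$ is \emph{forcing} if there is $l\ge1$ such that every pair with commutator in $gI^l$ is inactive and has $\beta$ of rank $2$. This includes the case that there is no such pair.
\end{defi}

\begin{lem}\label{twoscale}
If $K_k$ contains a forcing element for infinitely many $k$, then Proposition~\ref{lower} holds.
\end{lem}
\begin{proof}
Let $h\in K_{k+1}$ be forcing, with constant $l$. Consider a pair in $G_k$ whose commutator is $\pair{g_0,g_1}$ with $g_0\in hI^l$ and $g_1\in I^l$. If the pair were active, its derived pair would have $\alpha'=0$ and $\beta'$ of rank $2$, contrary to $\alpha'=\omega_k\beta'$. So the pair is inactive. Then $\alpha^0=0$, the map $\beta^0$ has rank $2$, and
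\begin{equation}\label{sibling}
\alpha^1=\omega_k\beta^0\ne0.
\end{equation}
Since $P(g_1)=0$, we have $\beta^1=\alpha^1u_1$ for some $u_1\in B$, and $\omega_k(u_1)=0$ because $\alpha^0=0$. So $\beta=\beta^0+(\omega_k\beta^0)u_1$ is the composite of $\beta^0$ with an invertible map, and has rank $2$. Thus $\pair{h,1}$ is forcing.

By iteration, each $K_{k+1}$ contains forcing elements, and contains them in $I^l$ for every $l$. Choose a forcing $h\in K_{k+1}$, with constant $l$, and then a forcing $h'\in K_{k+1}\cap I^l$. A pair with commutator $\pair{h,h'}\in K_k$ would satisfy~\eqref{sibling}, which is impossible because $h'$ is forcing.
\end{proof}

It remains to find forcing elements. We distinguish three patterns in the sequence $\omega$.

\begin{lem}\label{run}
If $\omega_{k-1}\ne\omega_k=\dots=\omega_{k+n-1}\ne\omega_{k+n}$ with $n\ge2$, then $K_k$ contains a forcing element.
\end{lem}
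\begin{proof}
Write $\omega=\omega_k$, $d=d_k$ and $c=d_{k+n}$, and put $r=ac\in G_k$. By~\eqref{ac}, $r$ acts on $X^n$ as a $2^n$-cycle, and $r^{2^n}$ has states $(ac)^{\pm1}$ on level $n$. All states of $r^{2^{n+1}}$ on that level equal $[a,c]$. Applying $\rho$ to the states on level $n$ defines a homomorphism from $G_k$ to $D_8\wr\mathrm{Sym}(X^n)$ that kills $d$. Its image $D$ is a dihedral group in which $r$ has order $2^{n+2}$. The maps $\alpha$ and $\omega\beta$ factor through $D$.

The element $c$ fixes exactly two vertices $v_1,v_2$ of $X^n$. Let $w,w'$ be two vertices that it exchanges. The only non-trivial state of $d$ on level $n$ is $d$, so $G_k$ contains the element $f$ that fixes level $n$ and has states $d$ at $w,w'$, states $(ad)^4$ at $v_1,v_2$, and trivial states elsewhere. Put $g=r^{2^{n+1}}f$. As $w$ and $w'$ have the same first letter, $g\in[0]\subseteq K_k$.

Let $g'=[x,y]\in gI^{n+2}$. In $D$ we have $g'=r^{2^{n+1}}$. After moves, $x$ is a reflection and $y$ is a rotation of $D$, so $g'=y^2$ and $y=r^{\pm2^n}$ in $D$. Thus $y$ fixes $X^n$, each $\rho(y@v)$ has order $4$, and
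\[\beta(g'@v^x)=\beta(y@v)+\beta(y@v^x)\qquad(v\in X^n).\]
The function $v\mapsto\beta(g'@v)$ is therefore invariant under $x$ and vanishes at its fixed points. Its support is $\{w,w'\}$, so $x$ exchanges $w$ and $w'$. It follows that $x\in c\langle r^{2^n}\rangle$ in $D$. Hence the pair is inactive, $\omega\beta(x)=1$, and $x$ fixes exactly $v_1$ and $v_2$.

At these two vertices, $[x@v_i,y@v_i]=g'@v_i$ lies in $\cl Z_{k+n}$. By~\eqref{Z}, $\beta(y@v_i)\in\{0,c\}$, and it is non-zero because $\rho(y@v_i)$ has order $4$. Summing over the orbits of $x$ on $X^n$ gives $\beta(y)=d+c+c=d$. So $\beta$ has rank $2$.
\end{proof}

In the next two lemmas we assume that $\omega_j\ne\omega_{j+1}$ for all $j\ge k-1$. In particular $[0]\subseteq K_k$.

\begin{lem}\label{three}
If $\omega_k,\omega_{k+1},\omega_{k+2}$ are distinct, then $K_k$ contains a forcing element.
\end{lem}
\begin{proof}
Shift indices so that $k=0$. In $G_1$ consider the classes
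\[\cl A=(\cl Z_2,\cl Z_2^\circ),\qquad\cl B=\big(([d_1],[d_1]),\,([d_0],[d_1])\big).\]
The states of elements of $\cl B$ have $P=0$ and $Q=1$, so $\cl A\cl B\subseteq\cl A$. Letters refer to Lemma~\ref{rules}.

\emph{Every pair for $\cl A$ is Klein.} If it is active, then $u=0$ and $\omega_1(t)=1$ by (a). Its derived pair is then active, with a commutator that has $P=0$ and $Q=1$. Lemma~\ref{Q} gives $\omega_2\beta'=0$, so $t=d_2$ and $\omega_0(t)=1$. If the pair is inactive, (f) gives $\beta^0=(0,d_2)$ and $\beta^1=(d_2,u_1)$, so $\omega_0\beta^0$ and $\omega_0\beta^1$ are independent.

\emph{No pair for $\cl B$ is Klein.} For an active pair this follows from (d) and (e), since $d_1+d_1+d_0+d_1\ne0$. Suppose that an inactive pair is Klein. Then $\beta^0\ne0$, so $\alpha^0=0$ by (a), and therefore $\omega_1\beta^1=0$. By (b) this forces $\alpha^1=0$, and therefore $\omega_1\beta^0=0$. Now apply (f) to both states. For state $0$ it gives $\beta^{00}=(u_0,d_1)$ and $\beta^{01}=(d_1,u_1)$ with $u_i\in\{0,d_2\}$. Since $\omega_1\beta^0=0$, both $u_i$ vanish, and state $0$ has trivial image. For state $1$, one of the $\beta^{1j}$ takes the value $d_0$, so its image is non-trivial. This is a contradiction.

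Hence there is no pair for $(\cl A,\cl B)$. The derived pair of an active one would be Klein, although its image consists of rotations. The two states of an inactive one would have non-isomorphic images.
\end{proof}

\begin{lem}\label{two}
If $\omega_{j+2}=\omega_j$ for all $j\ge k-1$, then $K_k$ contains a forcing element.
\end{lem}
\begin{proof}
Let $e=d_k+d_{k+1}$, on which both forms take the value $1$. For $j\ge k$ define classes in $G_j$ by
\begin{align*}
\cl M_j&=(\cl Z_{j+1},\cl Z_{j+1}),&\cl M_j^+&=(\cl Z_{j+1},[d_{j+1}]),\\
\cl T_j&=([d_j],\cl M_{j+1}),&\cl T_j^+&=([d_j],[0]),\\
\cl V_j&=(\cl M_{j+1},\cl T_{j+1}),&\cl V_j^+&=(\cl M^+_{j+1},\cl T^+_{j+1}),\\
\cl J_j&=(\cl E_{j+1},\cl V_{j+1}),&\cl J_j^+&=(\cl E_{j+1},\cl V^+_{j+1}),\\
\cl E_j&=([e],[e]),&\cl Y_j&=((\cl V_{j+2},I^4),I^4).
\end{align*}
Each class with a superscript $+$ contains the class without it. We prove eight claims, each for all $j$, and omit the index. In $G_j$ we write $\omega=\omega_j$ and $\lambda=\omega_{j\pm1}$. When a claim is applied to a state or to a derived pair, these two forms exchange their roles. Letters refer to Lemma~\ref{rules}.

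\smallskip
(1) \emph{A pair for $\cl M^+$ is active with $\beta=0$, or inactive with $\lambda\beta^i=0$ for some $i$. A pair for $\cl M$ has $\lambda\beta=0$.} This follows from (a) and (f).

\smallskip
(2) \emph{A pair for $\cl E$ is of one of three types: \textup{(i)} active with $\beta=0$; \textup{(ii)} inactive and Klein, with $\omega\beta\ne0$; \textup{(iii)} inactive, with $\lambda\beta^0=\lambda\beta^1=\omega\beta\ne0$.} The active case is (a). In the inactive case, (f) gives $\omega\beta=(1,1)$, $\lambda\beta^0=(\lambda u_0,1)$ and $\lambda\beta^1=(1,\lambda u_1)$.

\smallskip
(3) \emph{The image of a pair for $\cl T^+$ is non-trivial, and has order $4$ if the pair is active.} The active case is (c). In the inactive case, \eqref{P} shows that $d_j$ is a value of $\beta^0$, so $\lambda\beta^0\ne0$.

\smallskip
(4) \emph{Pairs for $\cl T$ and for $\cl V$ are active. Pairs for $\cl V$ have $\beta\ne0$ and are not Klein.} In an inactive pair, one state would be a pair for $\cl M$, so by (1) the other state would be inactive. But a pair for $[d_j]$ is active by~\eqref{P}. This settles $\cl T$, and then $\cl V$. For $\cl V$ the sum in (e) is $d_{j+1}\ne0$, so (e) and (d) give the remaining assertions.

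\smallskip
(5) \emph{An inactive pair for $\cl V^+$ has $\omega\beta\ne0$ and $\beta^0=0$.} Suppose that $\alpha^0=0$. By (1), one of $\omega\beta^{00},\omega\beta^{01}$ vanishes, so the image of state $0$ has order at most $2$. By (3), state $1$ is then inactive with non-trivial image. But $\omega\beta^0=\alpha^1=0$ forces both $\omega\beta^{0i}$ to vanish, so state $0$ has trivial image, a contradiction. Hence $\alpha^0\ne0$. By (1) we get $\beta^0=0$, so $\alpha^1=0$ and $\omega\beta=\alpha^0$.

\smallskip
(6) \emph{A pair for $\cl J^+$ has $\alpha\ne\lambda\beta$. A pair for $\cl J$ is active and Klein, with $\beta=0$.} Take first an active pair for $\cl J^+$. Its derived pair is a pair for $\cl E\cl V^+\subseteq\cl E$ with $\alpha'=\omega\beta'$, so it is of type (iii). In particular it is inactive, and $\omega(u)=\omega(t)=0$. Lemma~\ref{Q} gives $\rho(x')=1$, which for type (iii) means $\lambda(u)=0$. So $u=0$. As $\lambda\beta'\ne0$, we have $\lambda(t)=1$. The pair is therefore Klein with $\beta=0$, and $\alpha\ne\lambda\beta$.

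Next take an inactive pair for $\cl J^+$, and suppose $\lambda\beta^0=\lambda\beta^1$. We go through the types of state $0$.
\begin{itemize}
\item Type (i). State $1$ is inactive and has $\lambda\beta^1=0$, contrary to (5).
\item Type (ii). State $1$ is Klein, and is active because $\alpha^1=\omega\beta^{00}+\omega\beta^{01}\ne0$. So $\beta^1=0$ by (d), although $\lambda\beta^1=\lambda\beta^0\ne0$.
\item Type (iii). State $1$ is inactive, and its image is the centre of $D_8$. So both $\beta^{1i}$ are non-zero, contrary to (5).
\end{itemize}
Finally, in an inactive pair for $\cl J$, state $1$ would be active by (4). Then $\omega\beta^0\ne0$, so state $0$ would be of type (ii). State $1$ would thus be Klein, contrary to (4).

\smallskip
(7) \emph{An inactive Klein pair for $\cl Y$ has $\beta$ of rank $2$.} The forms $\lambda\beta^0$ and $\lambda\beta^1$ are independent. If $\omega\beta\ne0$, then by (g) one of them equals $\omega\beta$. So their sum $\lambda\beta$ is independent of $\omega\beta$, as required.

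Suppose $\omega\beta=0$, so that $\alpha^0=\alpha^1$. By (g) and independence, both states are inactive. Thus $\omega\beta^0=\omega\beta^1=0$, and the states have central images. Since $\theta$ fixes $z$, the four forms $\omega\beta^{im}$ are all equal to one form $\zeta$. Now apply (g) to state $i$, which has $\lambda\beta^i\ne0$. Exactly one of its states is active, with $\beta^{im}=(\lambda\beta^i)u$ and $u\in\{0,d_{j+1}\}$. So $\zeta\in\{0,\lambda\beta^i\}$ for both $i$. For $i=0$, by (4), the active state is the pair for $\cl V$, and $u\ne0$. So $\zeta=\lambda\beta^0$, which contradicts independence.

\smallskip
(8) \emph{$\cl J\cl Y\subseteq\cl J^+$.} The states of elements of $\cl Y$ lie in $([0],[0])$, so multiplication by them preserves $\cl E$. The classes $\cl M$, $\cl T$ and $\cl V$ are unions of cosets of $I^4$ or have products with $I^4$ inside $\cl M^+$, $\cl T^+$ and $\cl V^+$; indeed $\cl M^+$, $\cl T^+$ and $\cl V^+$ are unions of cosets of $I^4$. It remains to see that $\cl V\cdot(\cl V,I^4)\subseteq\cl V^+$, which reduces to $\cl M\cl V\subseteq\cl M^+$ and $\cl T\cl V\subseteq\cl T^+$. Both hold because the states of an element of $\cl V$ have $P=0$, and the one in $\cl T$ also has $Q=0$.

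\smallskip
Now consider a pair for $(\cl J_{k+1},\cl Y_{k+1})$. If it were active, its derived pair would be a pair for $\cl J^+$ with $\alpha'=\omega_k\beta'$, contrary to (6). So it is inactive. By (6), state $0$ is Klein with $\beta^0=0$. State $1$ is then inactive and Klein, and $\beta=\beta^1$ has rank $2$ by (7). Every element of this class is therefore forcing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower} for $p=2$]
If $\omega_j=\omega_{j+1}$ for infinitely many $j$, then Lemma~\ref{run} applies for infinitely many $k$, because $\omega$ is not eventually constant. Otherwise one of Lemmas~\ref{three} and~\ref{two} applies for infinitely many $k$. Lemma~\ref{twoscale} completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{A} and~\ref{B}}
\begin{proof}[Proof of Theorem~\ref{B}]
(1) Let $N$ be the normal core of $H$. It contains some $K_j^{X^j}$, which is non-abelian by Proposition~\ref{branch}(1,3). So $N'\ne1$, and $H'\ge N'\ge K_k^{X^k}$ for some $k$ by Proposition~\ref{branch}(4). Place the element of Proposition~\ref{lower} at the vertex $0^k$. The result lies in $H'$, and by Corollary~\ref{up} it is not a commutator in $G$.

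(2) Let $s_1,\dots,s_d$ generate $H$; by (1) we have $d\ge2$. Commutation is bilinear modulo $\gamma_3(H)$, so each $g\in H'$ is congruent to $[s_1,t_1]\cdots[s_d,t_d]$ for some $t_i\in H$. Apply Proposition~\ref{upper} with $n=d$.

(3) Let $H=\langle s_1,s_2,s_3\rangle$ with $[s_2,s_3]=1$. Each $g\in H'$ is congruent modulo $\gamma_3(H)$ to $[s_1,t]=[s_1,t][s_2,s_3]$ for some $t\in H$. Proposition~\ref{upper} with $n=2$ gives the upper bound, and (1) gives the lower bound.
\end{proof}

Theorem~\ref{A} is the case $H=G$: a GGS group is generated by two elements, and $G_\omega$ is generated by $a$ and two commuting elements of $B$.

\end{document}
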